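\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\con}{\mathrm{con}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\ary}{\textnormal{-ary}}

\begin{document}

\title{Short Proofs for Supertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-supertree is a rooted plane tree in which every $k$-vertex tree of a given kind occurs as a pattern. Defant, Kravitz, and Sah estimated the least size of a $k$-supertree for two kinds of trees and two notions of containment. We give short, self-contained proofs of all four of their estimates. One recursion yields the three asymptotic upper bounds, and one count of edges yields both noncontiguous lower bounds. The recursion also shows that the smallest contiguous $k$-universal $[d]$-tree has $d^{k/d+o(k)}$ vertices, which answers a question of those authors.
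\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

How short can a permutation be if every permutation of length $k$ occurs in it as a pattern? This question has many relatives, which Engen and Vatter survey in \cite{Engen}, and it can be posed for any objects that come with a notion of containment. For trees, such questions go back at least to Gol'dberg and Livshits \cite{Goldberg}. Defant, Kravitz, and Sah \cite{DKS} studied four versions for rooted plane trees. They solved one exactly and bounded the other three from both sides. Our aim is to reach their estimates with much less work.

We draw on earlier treatments of neighboring problems. Bodini \cite{Bodini} considered unordered trees under arbitrary edge contractions. He proved a polynomial upper bound, and he obtained a lower bound of order $k\log k$ by counting edges one layer at a time. Hrube\v{s}, Wigderson, and Yehudayoff \cite{HWY} built a tree of polynomial size that has every ordered binary tree on $k$ vertices as a topological minor; Gawrychowski and {\L}opusza\'nski \cite{GL} improved the exponent. All of these constructions hang smaller universal trees from a long path, with sizes chosen according to a special sequence. We use Bodini's layer count and a stripped-down form of this recursion, in which the hanging trees are all the same.

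\subsection{Main Definitions and Terminology}\label{subsec:definitions}

Fix $d\geq 2$, and let $[d]=\{1,\ldots,d\}$. Implicit constants may depend on $d$. We encode a \emph{$d$-ary plane tree} as a finite set of words over $[d]$ that is closed under taking prefixes. The root is the empty word, the \emph{depth} of a vertex is its length, and the edge from $w$ to its child $wi$ has \emph{type} $i$. Powers of words denote repetition, and $|T|$ is the number of vertices of $T$. Trees are nonempty unless we say otherwise.

A \emph{$[d]$-tree} is a rooted tree in which each vertex has at most $d$ children, ordered from left to right. Forgetting the types in a $d$-ary plane tree $T$, while keeping the order of the children, gives a $[d]$-tree $\overline T$. We call $T$ a \emph{typing} of $\overline T$. To choose a typing is to assign increasing types to the edges from each vertex to its children; the choices at different vertices do not constrain each other.

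A tree $U$ \emph{contiguously contains} a tree $T$ of the same kind if some connected subgraph of $U$, with the structure it inherits, is isomorphic to $T$. For $d$-ary plane trees, this says that $wT\subseteq U$ for some word $w$.

The tree $U$ \emph{noncontiguously contains} $T$ if some sequence of legal contractions turns $U$ into $T$. Contracting the edge from $u$ to its child $v$ merges these two vertices, according to the following rules.
\begin{itemize}
\item In a $d$-ary plane tree, the remaining edges keep their types. The contraction is \emph{legal} if the type of each other edge from $u$ to a child is either smaller than all, or larger than all, of the types of the edges from $v$ to its children.
\item In a $[d]$-tree, the children of $v$ replace $v$ in the list of children of $u$. The contraction is \emph{legal} if the new list has at most $d$ entries.
\end{itemize}
Our constructions need only two special contractions, which we call \emph{removals}. We remove a nonroot leaf by contracting the edge above it, and we remove a vertex with exactly one child by contracting the edge below it. Removals are legal for both kinds of trees, and they commute with forgetting types.

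A tree is \emph{$k$-universal}, or a \emph{$k$-supertree}, if it contains every $k$-vertex tree of its kind. It then contains all smaller trees as well, since these can be enlarged by adding leaves. As in \cite{DKS}, the least numbers of vertices in the four cases are denoted by $N_{d\ary}^{\con}(k)$, $N_{d\ary}^{\non}(k)$, $N_{[d]}^{\con}(k)$, and $N_{[d]}^{\non}(k)$.

\subsection{Main Results}

Put $\eta_2=1$ and $\eta_d=\frac12$ for $d\geq 3$. Let $\rho_d$ be the reciprocal of the smallest positive root of
\[p_d(x)=1-x-\sum_{i=\lfloor d/2\rfloor+2}^d x^i-\sum_{i=\lceil d/2\rceil+1}^d x^i.\]
We will prove the main result of \cite{DKS}, which consists of the following statements:

\begin{enumerate}[(I)]
\setlength{\itemsep}{6pt}
\item $N_{d\ary}^{\con}(k)=d^{k-1}+k-1$;
\item $\eta_d\,k\log_2(k)(1+o(1))\leq N_{d\ary}^{\non}(k)\leq k^{\frac12\log_2(k)(1+o(1))}$;
\item $d^{\frac{k-2}{d}}\leq N_{[d]}^{\con}(k)\leq(\rho_d+o(1))^k$;
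\item $\dfrac{\eta_d}{d}\,k\log_2(k)(1+o(1))\leq N_{[d]}^{\non}(k)\leq k^{\frac12\log_2(k)(1+o(1))}$.
\end{enumerate}

The original proofs of (I) and of the lower bound in (III) are already brief. We follow them, with a small change to the construction for (I) that eliminates a case. The savings are in the other five bounds.

The lower bounds in (II) and (IV) were deduced in \cite{DKS} from a theorem of Albert, Engen, Pantone, and Vatter \cite{Albert} on layered permutations. The deduction used a bijection with $231$-avoiding permutations, a reduction to $d=2$, and a theorem comparing the two kinds of trees. We replace all of this with Proposition~\ref{prop:chains}. Applying it to each edge type separately gains a factor of $d$ over Bodini's count, and this is what allows us to pass the constant in (II) when $d=2$.

The upper bounds in (II), (III), and (IV) came from three families of trees, whose treatment involves case analyses and the asymptotics of recurrences. Here they all come from the recursion \eqref{eq:recursion}, and the size estimate is a single product. We also need neither the special sequences of \cite{Bodini,GL,HWY} nor the recurrences to which they lead.

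Some of the resulting bounds are stronger than required. The lower bounds in (II) and (IV) become $dk\ln k-O(k)$ and $k\ln k-O(k)$, respectively. In (III), we replace $\rho_d$ with the optimal base $d^{1/d}$, answering \cite[Question 4.2]{DKS}.

\section{$d$-ary plane trees}

\subsection{Contiguous containment}

Paths force the lower bound, and every other tree is short enough to fit in the room that the paths need.

\begin{theorem}
For every $k\geq 1$, we have $N_{d\ary}^{\con}(k)=d^{k-1}+k-1$.
\end{theorem}

\begin{proof}
The prefixes of a word $w\in[d]^{k-1}$ form a $k$-vertex tree, so a $k$-supertree has a vertex ending in $w$. This gives $d^{k-1}$ vertices of depth at least $k-1$. There is also a vertex at each of the $k-1$ smaller depths.

Conversely, let $U$ consist of the $k$ prefixes of $1^{k-1}$ and the $d^{k-1}-1$ words $1^{k-1}w$ in which $w$ has length between $1$ and $k-1$ and does not begin with $1$. Let $T$ have $k$ vertices. If $T$ has a vertex of depth $k-1$, then $T$ is the set of prefixes of that word, and $1^{k-1-j}T\subseteq U$, where $j$ is the number of initial $1$'s in the word. Otherwise, $1^{k-1}2\,T\subseteq U$.
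\end{proof}

\subsection{Noncontiguous containment}

\subsubsection{Lower bounds}

Partially order the edges of a rooted tree by placing $e$ above $f$ when the path from the root to $f$ passes through $e$. A \emph{chain} is a set of pairwise comparable edges. Chains are \emph{independent} if edges from different chains are always incomparable. A contraction does not change the order on the surviving edges, so independent chains in a contracted tree are also independent chains in the original tree. Let
\[\sigma(k)=\sum_{t=2}^k\left\lfloor\frac kt\right\rfloor=k\ln k-O(k).\]
The next proposition adapts the layer count of \cite{Bodini} to an arbitrary set of edges.

\begin{proposition}\label{prop:chains}
Let $E$ be a set of edges in a rooted tree. Suppose that for each $2\leq t\leq k$, the set $E$ contains $\lfloor k/t\rfloor$ independent chains of $t-1$ edges each. Then $|E|\geq\sigma(k)$.
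\end{proposition}

\begin{proof}
Define the \emph{rank} of $e\in E$ to be the largest size of a chain in $E$ with top edge $e$. If this size is $r$, then the edges of such a largest chain have ranks $r,r-1,\ldots,1$. Hence, at or below the top edge of each given chain of $t-1$ edges, there is an edge of rank exactly $t-1$. The edges found in this way are distinct, since no edge of a tree lies at or below two incomparable edges. Thus at least $\lfloor k/t\rfloor$ edges have rank $t-1$. Now sum over $t$.
\end{proof}

\begin{theorem}\label{thm:non-lower}
For every $k\geq 1$, we have $N_{d\ary}^{\non}(k)\geq 1+d\sigma(k)$.
\end{theorem}

\begin{proof}
Fix a type $i$, and choose a type $j\neq i$. For $2\leq t\leq k$, the comb
\begin{equation}\label{eq:comb}
C_t=\{j^a i^b: 0\leq a<\lfloor k/t\rfloor,\ 0\leq b<t\}
\end{equation}
has at most $k$ vertices, and its edges of type $i$ form $\lfloor k/t\rfloor$ independent chains of $t-1$ edges each. A noncontiguous $k$-supertree contracts to every $C_t$, so Proposition~\ref{prop:chains} applies to its set of edges of type $i$. It therefore has at least $\sigma(k)$ edges of each of the $d$ types.
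\end{proof}

Since $d\ln 2>1\geq\eta_d$, this proves the lower bound in (II).

Although (II) does not require it, we can also recover the nonasymptotic bound in \cite[Theorem 2.2]{DKS}, namely $\eta_d((k+1)L-2^L+1)$ with $L=\lceil\log_2(k+1)\rceil$. For $m\in\{1,2,4,\ldots,2^{L-1}\}$, write $k=2mq+r$ with $0\leq r<2m$. For $m<t\leq 2m$, the term $\lfloor k/t\rfloor$ is at least $q$, and it is at least $q+1$ if $t\leq r$. Thus
\[2\sum_{m<t\leq 2m}\left\lfloor\frac kt\right\rfloor\geq 2mq+2\max\{r-m,0\}=k-m+|r-m|.\]
We have $r=m$ only when $m$ is the largest power of $2$ dividing $k$. Summing over $m$ therefore gives $1+2\sigma(k)\geq(k+1)L-2^L+1$.

\subsubsection{Upper bounds}

Let $T$ be a tree of either kind with at most $k$ vertices. Consider the vertices that have more than $|T|/2$ descendants, counting themselves. They form a path $v_0,\ldots,v_n$ descending from the root, which we call the \emph{spine}. The components left after deleting the spine are the \emph{branches}. Each branch has at most $\lfloor k/2\rfloor$ vertices.

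We will take a tree $P_k$ that accommodates every spine and put a supertree for half as many vertices wherever a branch might be needed. Given $d$-ary plane trees $P_1,P_2,\ldots$, set $U_0=\varnothing$ and
\begin{equation}\label{eq:recursion}
U_k=P_k\cup\{piu: p\in P_k,\ i\in[d],\ u\in U_{\lfloor k/2\rfloor}\}.
\end{equation}
Each $U_k$ is closed under taking prefixes. Since $|U_k|+1\leq d|P_k|\left(|U_{\lfloor k/2\rfloor}|+1\right)$, we have
\begin{equation}\label{eq:size}
|U_k|\leq\prod_{j=0}^{\lfloor\log_2k\rfloor}d\,\bigl|P_{\lfloor k/2^j\rfloor}\bigr|.
\end{equation}
For noncontiguous containment, a single path serves as $P_k$.

\begin{theorem}\label{thm:non-upper}
Let $P_k$ be the set of prefixes of $(12\cdots d)^{k-1}$. Then every $d$-ary plane tree with at most $k$ vertices can be obtained from $U_k$ by removals. Consequently,
\[N_{d\ary}^{\non}(k)\leq|U_k|\leq k^{\frac12\log_2(k)+O(1)}.\]
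\end{theorem}

\begin{proof}
We use induction on $k$; the case $k=1$ is clear. Let $T$ have at most $k$ vertices and spine $v_0,\ldots,v_n$. Since $n\leq k-1$, the word $v_n$ is a subsequence of $(12\cdots d)^{k-1}$. We can thus choose distinct vertices $p_0,\ldots,p_n$, in order down the path $P_k$, so that $p_n$ is the leaf of $P_k$ and, for $j<n$, the edge of $P_k$ just below $p_j$ has the same type as the edge from $v_j$ to $v_{j+1}$.

If $T$ has a branch rooted at $v_ji$, then $p_ji\notin P_k$, and we assign to this branch the copy $p_ji\,U_{\lfloor k/2\rfloor}\subseteq U_k$. Remove leaves from $U_k$ until only $P_k$ and the assigned copies remain. By induction, further removals turn each copy into its branch. Every vertex of $P_k$ other than $p_0,\ldots,p_n$ now has exactly one child, and removing these vertices yields $T$.

Finally, $|P_k|\leq dk$, so \eqref{eq:size} gives
\[\log_2|U_k|\leq\sum_{j=0}^{\lfloor\log_2k\rfloor}(2\log_2d+\log_2k-j)=\tfrac12(\log_2k)^2+O(\log k).\qedhere\]
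\end{proof}

\section{$[d]$-trees}

\subsection{Contiguous containment}

Both bounds use the inequality
\begin{equation}\label{eq:convex}
m\geq d^{(m-1)/d}\qquad(1\leq m\leq d),
\end{equation}
which holds at the two endpoints and hence, by convexity of the right side, between them.

\subsubsection{Lower bounds}

A vertex with $d$ children leaves no freedom in the choice of types. This lets us count as we did for (I).

\begin{theorem}\label{thm:con-lower}
Let $k\geq 2$, and write $k-2=dq+r$ with $0\leq r<d$. Then
\[N_{[d]}^{\con}(k)\geq(r+1)d^q+q+1\geq d^{\frac{k-2}{d}}.\]
\end{theorem}

\begin{proof}
For $w\in[d]^q$, let $T_w$ consist of the root, all $d$ children of each proper prefix of $w$, and the first $r+1$ children of $w$. Then $|T_w|=k$. Fix a typing of a contiguous $k$-universal $[d]$-tree. In any copy of $\overline{T_w}$, a vertex with $d$ children is joined to them by edges of types $1,\ldots,d$ in that order, so the image of $w$ is a word ending in $w$. We obtain $d^q$ distinct vertices of depth at least $q$, each with at least $r+1$ children. Counting these children, along with one vertex at each depth $0,\ldots,q$, proves the first inequality. The second follows from \eqref{eq:convex} with $m=r+1$.
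\end{proof}

\subsubsection{Upper bounds}

We return to \eqref{eq:recursion} and build $P_k$ from random words. Using random words to meet many partial prescriptions at once is a standard device; compare the work on independent families of sets \cite{KS} and on memories with defective cells \cite{KT}.

\begin{theorem}\label{thm:con-upper}
For every $k\geq 1$, we have $N_{[d]}^{\con}(k)\leq(3dk^2)^{1+\log_2k}\,d^{k/d}$.
\end{theorem}

\begin{proof}
Let $T$ be a $[d]$-tree with at most $k$ vertices and spine $v_0,\ldots,v_n$, and let $\ell_j$ be the number of children of $v_j$. Fewer than $|T|/2$ edges lie outside the subtree rooted at $v_n$, so $\ell_0+\cdots+\ell_{n-1}\leq k/2$.

Say that a word $w\in[d]^{k-1}$ \emph{fits} $T$ if some typing of $T$ makes $v_n$ a prefix of $w$. For $j<n$, there are $d+1-\ell_j$ ways to give consecutive types to the edges from $v_j$ to its children, and each gives a different type to the edge leading to $v_{j+1}$. By \eqref{eq:convex}, a uniformly random word fits $T$ with probability at least
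\[\prod_{j=0}^{n-1}\frac{d+1-\ell_j}{d}\geq\prod_{j=0}^{n-1}d^{-\ell_j/d}\geq d^{-k/(2d)}.\]
Choose $\lceil 2k\,d^{k/(2d)}\rceil$ words independently. There are fewer than $4^k$ rooted plane trees with at most $k$ vertices, so the probability that some $T$ is fitted by none of the words is at most $4^ke^{-2k}<1$. Fix a choice for which every $T$ is fitted, and let $P_k$ be the set of prefixes of the chosen words. Then $|P_k|\leq 3k^2d^{k/(2d)}$.

Define $U_k$ by \eqref{eq:recursion}. We claim that every $[d]$-tree with at most $k$ vertices has a typing that is a subset of $U_k$. Indeed, start with a typing whose spine lies in $P_k$. By induction, we can change the types inside each branch so that the branch, viewed as a tree in its own right, is a subset of $U_{\lfloor k/2\rfloor}$. Every vertex then belongs to $U_k$. Hence $\overline{U_k}$ is a contiguous $k$-supertree, and \eqref{eq:size} gives
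\[|U_k|\leq(3dk^2)^{1+\log_2k}\,d^{(k+k/2+k/4+\cdots)/(2d)}=(3dk^2)^{1+\log_2k}\,d^{k/d}.\qedhere\]
\end{proof}

The following corollary completes the proof of (III), whose lower bound is trivial for $k=1$.

\begin{corollary}\label{cor:limit}
We have $\displaystyle\lim_{k\to\infty}N_{[d]}^{\con}(k)^{1/k}=d^{1/d}<\rho_d$.
\end{corollary}

\begin{proof}
Theorems~\ref{thm:con-lower} and~\ref{thm:con-upper} give the limit. The polynomial $1-p_d(x)$ is a sum of exactly $d$ powers of $x$, each with exponent at most $d$. At $x=d^{-1/d}$, each of them is at least $1/d$, and the term $x$ exceeds $1/d$. Thus $p_d(d^{-1/d})<0<p_d(0)$, so $1/\rho_d<d^{-1/d}$.
\end{proof}

\subsection{Noncontiguous containment}

Both arguments for (II) apply directly to $[d]$-trees. Since $\ln 2>\frac12\geq\eta_d/d$, the next theorem implies (IV).

\begin{theorem}
We have $1+\sigma(k)\leq N_{[d]}^{\non}(k)\leq k^{\frac12\log_2(k)+O(1)}$.
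\end{theorem}

\begin{proof}
A noncontiguous $k$-universal $[d]$-tree contracts to $\overline{C_t}$ for each comb $C_t$ in \eqref{eq:comb}, so Proposition~\ref{prop:chains} applies to the set of all its edges. For the upper bound, take $U_k$ from Theorem~\ref{thm:non-upper}. Every $[d]$-tree has a typing, and removals commute with forgetting types, so $\overline{U_k}$ is a noncontiguous $k$-supertree.
\end{proof}

\section{Conclusions}

In the noncontiguous setting, we have aimed at brevity rather than at the best possible bounds. The more elaborate arguments of \cite{GL,HWY} give polynomial upper bounds for binary trees under topological minor containment, and \cite{GL} also gives a lower bound of $\Omega(k^{1.728})$ in that setting.

For contiguous containment of $[d]$-trees, Corollary~\ref{cor:limit} settles the exponential growth rate, but Theorems~\ref{thm:con-lower} and~\ref{thm:con-upper} still differ by a factor of $k^{O(\log k)}$.

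\begin{question}
For fixed $d\geq 2$, is $N_{[d]}^{\con}(k)/d^{k/d}$ bounded by a polynomial in $k$? Is it bounded by a constant?
\end{question}

\end{document}
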